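\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Brd}{Brd}
\DeclareMathOperator{\abrd}{abrd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\chr}{char}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\wK}{\widehat K}

\begin{document}

\title[Short proofs on Brauer $p$-dimensions]{Short proofs of
Chipchakov's theorems on Brauer $p$-dimensions and absolute Brauer
$p$-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Chipchakov's three main theorems on the
invariants $\Brd_p$ and $\abrd_p$. The bounds on $\Brd_p(K)$, for a
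Henselian field $K$ of residue characteristic other than $p$, come from
eliminating variables two at a time in a sum of symbols. Prescribed
sequences $\abrd_p,\Brd_p$ are realized by Hahn series fields whose
residue fields are specified by one formula. In characteristic $p$, a
commutator estimate replaces the structure theory of $p$-algebras over
maximally complete fields. Some sequences with $\abrd_2=2\Brd_2+1$ are
out of reach of the original construction. We realize them by gluing two
fields, which also removes the arithmetic conditions on the primes from
the corresponding theorem.
\end{abstract}

\maketitle

\noindent{\it Keywords:} Brauer group, index, exponent, Brauer
$p$-dimension, Henselian field

\noindent MSC (2020): 16K50, 12J10 (primary); 12E30, 12G05 (secondary)

\section{\bf Introduction}

Fix a field $E$. A class $\alpha$ in the Brauer group $\Br(E)$ has an
index $\ind(\alpha)$, the degree of the division algebra representing it,
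and an exponent $\exp(\alpha)$, its order in $\Br(E)$. The exponent
divides the index, and the two have the same prime factors. Extension of
scalars to a field $L$ replaces the index by one of its divisors, and if
$L/E$ is finite, then (see \cite{GS}, Ch.~4)
\begin{equation}\label{e:ind}
\ind(\alpha)\ \mid\ [L:E]\,\ind(\alpha_L).
\end{equation}

Let $\PP$ be the set of primes and $\mathbb N_\infty=\{0,1,2,\dots,\infty\}$.
For $p\in\PP$, the Brauer $p$-dimension $\Brd_p(E)\in\mathbb N_\infty$ is
the infimum of the integers $n\ge0$ such that
$\ind(\alpha)\mid\exp(\alpha)^n$ for all $\alpha$ in the $p$-primary part
$\Br(E)_p$. The absolute Brauer $p$-dimension $\abrd_p(E)$ is the supremum
of $\Brd_p(L)$ over the finite separable extensions $L/E$.

Both invariants equal $1$ for global fields, by class field theory. They
differ in general: an example of Auslander has $\Br(E)=0$ and a finite
extension with nonzero Brauer group (\cite{S}, Ch.~II, 3.1). Chipchakov
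used fields for which they are far apart to show that finiteness of the
Brauer dimension can be lost in a finitely generated extension
\cite{Ch2,Ch3}. This leads to the question of which sequences
$(\abrd_p(E),\Brd_p(E))_{p\in\PP}$ occur. He studied it in \cite{Ch1} by
computing Brauer $p$-dimensions of Henselian fields. Our purpose is to
prove the three main theorems of that paper by shorter arguments.

\section{\bf Statements of the main results}

Let $(a_p,b_p)_{p\in\PP}$ be a sequence of pairs in $\mathbb N_\infty$ with
$a_p\ge b_p$ for all $p$. We say that $E$ \emph{realizes} it if
$\abrd_p(E)=a_p$ and $\Brd_p(E)=b_p$ for all $p$. The usual conventions
for $\infty$ apply, so that $a_p\le 2b_p$ is automatic when $b_p=\infty$.
We write $\varepsilon_p$ for a primitive $p$-th root of unity.

\begin{theo}\label{t1}
Suppose that $a_2\le 2b_2$.

{\rm (a)} The sequence is realized by a field of characteristic $0$ whose
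roots of unity all have $2$-power order.

{\rm (b)} Let $q$ be a prime. Suppose also that $a_q\le b_q+1$, that
$a_p\le2b_p$ for all $p\mid q-1$, and that $b_p=0$ implies $a_p=0$. Then
the sequence is realized by a field of characteristic $q$ whose roots of
unity all lie in $\F_q$.

In both cases the field can be taken maximally complete, hence Henselian,
with a perfect residue field of the same characteristic whose absolute
Galois group is projective.
\end{theo}

This is Theorem~2.1 of \cite{Ch1}, together with the supplements stated
there. The second result allows $a_2=2b_2+1$.

\begin{theo}\label{t2}
Let $\Pi$ be a set of primes containing $2$, and suppose that
$a_p\le2b_p+1$ for all $p\in\Pi$. Then the sequence is realized by a field
of characteristic $0$ which contains $\varepsilon_p$ exactly when
$p\in\Pi$.
\end{theo}

Theorem~2.2 of \cite{Ch1} is the following special case. The set $\Pi$ is
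a disjoint union $\Pi_0\cup\Pi_1$ with $2\in\Pi_1$, a prime $p$ lies in
$\Pi$ if and only if all prime factors of $p-1$ lie in $\Pi_1$, and one
has $a_p=2b_p+1<\infty$ on $\Pi_1$ and $a_p\le2b_p$ on $\Pi_0$. The
construction in \cite{Ch1} cannot produce all of these sequences; see
Remark~\ref{r:gap}.

To state the third result, put $r_p(E)=\dim_{\F_p}H^1(E,\Z/p)$. For a
valued field $(K,v)$ with residue field $\wK$, put
\[
\tau(p)=\dim_{\F_p}v(K)/pv(K),\qquad m_p=\min\{\tau(p),r_p(\wK)\}.
\]
All these numbers are taken in $\mathbb N_\infty$. Square brackets denote
the integral part.

\begin{theo}\label{t3}
Let $(K,v)$ be Henselian and let $p\ne\chr\wK$. Put
$u_p=[(\tau(p)+m_p)/2]$ if $\varepsilon_p\in\wK$, and $u_p=m_p$ otherwise.
Then
\[
u_p\le\Brd_p(K)\le\Brd_p(\wK)+u_p .
\]
In particular, when $\Brd_p(\wK)$ is finite, $\Brd_p(K)$ is infinite if and
only if either $m_p=\infty$, or $\tau(p)=\infty$ and
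$\varepsilon_p\in\wK$.
\end{theo}

This contains all three parts of Theorem~2.3 of \cite{Ch1}.

The only earlier proofs that we know are those of \cite{Ch1}. They use the
decomposition of tame division algebras into inertial, nicely semiramified
and totally ramified factors \cite{JW}, Morandi's criterion for a tensor
product to be a division algebra, an analysis of fields with metabelian
pro-$p$ Galois group involving the Merkurjev--Suslin theorem, and, through
\cite{Ch4}, a theorem of Aravire and Jacob \cite{AJ}. We use none of
these. The realization argument in \cite{Ch1} also distinguishes
pronilpotent from non-pronilpotent residue Galois groups and imposes
eleven conditions on the field. Here these are replaced by the choice
$\tau(p)=a_p$ and formula \eqref{e:r}.

We retain two ideas from \cite{Ch1}. One is to lower the exponent by
totally ramified extensions. The other is to use a residue field whose
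Galois group is a Frattini cover of a product involving alternating
groups. Lemmas~\ref{l:witt} and~\ref{l:div} are classical. The first is
Witt's residue argument (see \cite{Wd} for Henselian fields), and the
second is the usual argument for twisted Laurent series. The elimination
in Lemma~\ref{l:elim} is modelled on the construction of a symplectic
basis; see \cite{BH,Br} for related uses of alternating forms.
Proposition~\ref{p:wild} is a case of \cite{Ch4}, Proposition~3.5, which
rests on \cite{AJ}, Theorem~3.3 (see also \cite{Cha}); we prove it
directly. Lemma~\ref{l:glue} adapts Merkurjev's towers of function fields
\cite{Me} and the idea of a field that is pseudo closed with respect to
given overfields (cf.\ \cite{HJ}).

Section~3 contains three lemmas, and Section~4 proves Theorem~\ref{t3}.
Section~5 computes the invariants of Hahn series fields. Section~6 deduces
Theorems~\ref{t1} and~\ref{t2}. Proposition~\ref{p:wild} is needed only
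for Theorem~\ref{t1}(b), and Lemma~\ref{l:glue} only for Theorem~\ref{t2}.

\section{\bf Preliminaries}

Fix a prime $p$. We write $\G_E$ for the absolute Galois group of $E$, and
call the elements of $H^1(E,\Z/p)$ \emph{characters}. A character $\chi$
and an element $x\in E^*$ define the class $(\chi,x)\in\Br(E)$ of a cyclic
algebra of degree $p$. This class is bilinear in $\chi$ and $x$, and is
split by $E(\sqrt[p]x)$. For $p\ne\chr E$ it is, up to sign, the cup
product of $\chi$ with the Kummer class $(x)\in H^1(E,\mu_p)$. If
$\varepsilon_p\in E$, we identify characters with elements of
$E^*/E^{*p}$, and then (\cite{GS}, Sect.~4.7)
\begin{equation}\label{e:sym}
(x,y)=-(y,x),\qquad (x,x)=(-1,x).
\end{equation}

Let $(K,v)$ be Henselian; for the following facts see \cite{E}. The
maximal unramified extension $K_{\rm ur}/K$ has Galois group $\G_{\wK}$.
Characters of this quotient of $\G_K$ are called \emph{unramified}. A
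finite extension $L/K$ does not change $\tau(p)$, because $v(K)$ has
finite index in the torsion-free group $v(L)$. The extension is
\emph{totally ramified} if that index is $[L:K]$, and then
$\widehat L=\wK$. We call $x_1,\dots,x_s\in K^*$ \emph{independent} if
their values are linearly independent in $v(K)/pv(K)$. In that case
$K(\sqrt[p]{x_1},\dots,\sqrt[p]{x_s})$ is totally ramified of degree $p^s$,
with value group $v(K)+\sum_j\Z\,v(x_j)/p$.

For $p\ne\chr\wK$ there is an inflation map
$\Br(\wK)_p=H^2(\G_{\wK},\mu_{p^\infty})\to\Br(K)_p$. We call the classes
in its image \emph{inertial}. The index of the image of $\beta$ divides
$\ind(\beta)$, since a separable splitting field of $\beta$ lifts to an
unramified extension of the same degree. If $\varepsilon_p\in\wK$, then
units define unramified characters, and the symbol of two units is
inertial.

\begin{lemm}\label{l:witt}
Let $(K,v)$ be Henselian and $p\ne\chr\wK$.

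{\rm (a)} The inflation map $\Br(\wK)_p\to\Br(K)_p$ is split injective.

{\rm (b)} Every $\alpha\in\Br(K)$ with $p\alpha=0$ has the form
$\alpha_0+\sum_{i=1}^t(\chi_i,\pi_i)$, with $\alpha_0$ inertial and
$\pi_1,\dots,\pi_t$ independent. If $\varepsilon_p\notin\wK$, the $\chi_i$
are unramified. If $\varepsilon_p\in\wK$, each $\chi_i$ is given by a unit
times a monomial in $\pi_1,\dots,\pi_t$.
\end{lemm}

\begin{proof}
Choose elements $\pi_i$, $i\in I$, whose values form a basis of
$v(K)/pv(K)$, and a compatible system of $p$-power roots of each. For
$J\subseteq I$, let $N_J$ be generated over $K_{\rm ur}$ by the chosen
roots of the $\pi_j$, $j\in J$. Since $K_{\rm ur}$ contains
$\mu_{p^\infty}$ and has value group $v(K)$, Kummer theory shows that
$N_J/K$ is Galois with group
\[
G_J=\Z_p(1)^J\rtimes\G_{\wK}.
\]
The second factor is the stabilizer of the chosen roots. The field $N_I$
has a separably closed residue field and a $p$-divisible value group. By
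Ostrowski's theorem its finite extensions have degree prime to $p$. Thus
$H^2(K,M)=H^2(G_I,M)$ for $M=\mu_p$ and $M=\mu_{p^\infty}$. Restriction to
the second factor proves (a).

The class in (b) comes from $H^2(G_J,\mu_p)$ for a finite set
$J=\{1,\dots,t\}$. Write $G_J=Z\rtimes H$, where $Z=\Z_p(1)$ belongs to
$\pi_t$ and $H=G_{J\setminus\{t\}}$. We have $H^2(Z,\mu_p)=0$, and
$H^1(Z,\mu_p)$ is the trivial $H$-module $\Z/p$ generated by $(\pi_t)$.
The Hochschild--Serre spectral sequence therefore gives an exact sequence
\[
H^2(H,\mu_p)\longrightarrow H^2(G_J,\mu_p)\longrightarrow H^1(H,\Z/p),
\]
whose second map sends $\chi\cup(\pi_t)$ to $\pm\chi$. So, after
subtracting a suitable $(\chi_t,\pi_t)$, the class comes from $H$.
Induction on $t$ gives the decomposition, with characters $\chi_i$ of
$G_J$.

The restriction of $\chi_i$ to $\Z_p(1)^J$ is invariant under $\G_{\wK}$.
If $\varepsilon_p\notin\wK$, some element of $\G_{\wK}$ acts on $\mu_p^J$
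as a scalar other than $1$, so this restriction vanishes. If
$\varepsilon_p\in\wK$, it agrees with the character of a monomial in the
$\pi_j$. The difference is unramified, hence is given by a unit.
\end{proof}

In the next lemma $p$ may be the characteristic of $\wK$.

\begin{lemm}\label{l:div}
Let $(K,v)$ be Henselian, and let $L/K$ be the extension defined by
linearly independent characters $\chi_1,\dots,\chi_s$. If
$x_1,\dots,x_s\in K^*$ are independent as elements of $L$, then
$\sum_j(\chi_j,x_j)$ has index $p^s$, and so $\Brd_p(K)\ge s$. In
particular, $\Brd_p(K)\ge m_p$.
\end{lemm}

\begin{proof}
The tensor product of the cyclic algebras is $\bigoplus_nLz^n$, where
$n\in\{0,\dots,p-1\}^s$, the $z_j$ commute, $z_j^p=x_j$, and conjugation by
$z_j$ induces a $K$-automorphism of $L$. Give a nonzero term $cz^n$ the
weight $v(c)+\sum_jn_jv(x_j)/p$. Terms with different $n$ have different
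weights, by independence. Weights add under multiplication, because $v$ is
Galois invariant. In a product of two nonzero elements, the product of
their lightest terms is thus strictly lighter than the other products of
terms, and cannot cancel. Hence the algebra is a division algebra. For the
last assertion take unramified characters, so that $v(L)=v(K)$.
\end{proof}

For the residue fields we quote the realization theorem for projective
groups, in the form of \cite{FJ}, Theorem~23.1.1. It says that if
$\Omega/k_0$ is Galois and its group is a quotient of a projective
profinite group $G$, then $k_0$ has a perfect extension $k$, linearly
disjoint from $\Omega$, with $\G_k\cong G$.

\begin{lemm}\label{l:res}
Let $r(p)\in\mathbb N_\infty$, $p\in\PP$, and let $\Omega/k_0$ be a Galois
extension whose group is a quotient of $C=\prod_p\Z_p^{r(p)}$. Then $k_0$
has a perfect extension $k$, linearly disjoint from $\Omega$, such that:

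{\rm (a)} $\G_k$ is projective, and $\Br(k')=0$ for all finite extensions
$k'/k$;

{\rm (b)} $r_p(k)=r(p)$ for all $p$;

{\rm (c)} for each $p$, the supremum of $r_p(k')$ over the finite
extensions $k'/k$ is $\infty$.
\end{lemm}

\begin{proof}
Write $H=C\times\prod_{n\ge5}{\rm Alt}_n$ as a quotient of a free
profinite group. By compactness and Zorn's lemma, the free group has a
minimal closed subgroup $G$ mapping onto $H$. Closed subgroups of free
profinite groups are projective, so the quoted theorem gives $k$ with
$\G_k\cong G$. As $k$ is perfect, (a) follows (\cite{S}, Ch.~II, 3.1).

Every character $G\to\Z/p$ factors through $H$, for otherwise its kernel
would still map onto $H$. It then factors through $C$, because the groups
${\rm Alt}_n$ are perfect. This proves (b). Finally, $(\Z/p)^s$ embeds in
${\rm Alt}_n$ for large $n$, so it is a quotient of an open subgroup of
$G$. This proves (c).
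\end{proof}

\section{\bf Proof of Theorem \ref{t3}}

Write $\tau$, $r$, $m$, $u$ for $\tau(p)$, $r_p(\wK)$, $m_p$, $u_p$. Note
that $(\tau+m)/2=\min\{\tau,(\tau+r)/2\}$.

\begin{lemm}\label{l:elim}
Let $\alpha\in\Br(K)$ and $p\alpha=0$. Modulo inertial classes, $\alpha$ is
a sum $\sum_{j=1}^s(\chi_j,x_j)$ with $s\le u$ and $x_1,\dots,x_s$
independent.
\end{lemm}

\begin{proof}
First consider a sum $\sum_{i=1}^t(\chi_i,\pi_i)$ with the $\chi_i$
unramified and the $\pi_i$ independent. If $t>r$, then after renumbering
there is a relation $\chi_t=\sum_{i<t}n_i\chi_i$. The sum then equals
$\sum_{i<t}(\chi_i,\pi_i\pi_t^{n_i})$, and the new second entries are
again independent. So such a sum can be shortened to at most $\min\{t,r\}$
terms. By Lemma~\ref{l:witt}, this settles the case
$\varepsilon_p\notin\wK$.

Suppose that $\varepsilon_p\in\wK$. Given independent $\pi_1,\dots,\pi_t$,
let $M_t\subseteq K^*$ be generated by these elements, the units and the
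$p$-th powers. Let $B_t$ be generated by the inertial classes and the
symbols with both entries in $M_t$. By Lemma~\ref{l:witt}, it suffices to
show that every $\alpha\in B_t$ has an expression as in the statement with
\[
x_j\in M_t,\qquad s\le\min\{t,(t+r)/2\}.
\]
We use induction on $t$. By \eqref{e:sym},
\[
\alpha=\alpha_0+\sum_i(\eta_i,\pi_i)+\sum_{i<j}c_{ij}(\pi_i,\pi_j),
\]
with $\alpha_0$ inertial, units $\eta_i$ and integers $c_{ij}$. If $p$
divides all the $c_{ij}$, as it does for $t\le1$, the first paragraph
applies.

Otherwise renumber so that $p\nmid c_{t-1,t}$. The terms involving $\pi_t$
add up to $(x,\pi_t)$, where $x=\eta_t\prod_{i<t}\pi_i^{c_{it}}$, and the
sum of the other terms lies in $B_{t-1}$. Now $x$ can replace $\pi_{t-1}$
as a generator of $M_{t-1}$. By \eqref{e:sym}, the sum of the other terms
is therefore $\beta+(x,y)$, with $\beta\in B_{t-2}$ and $y\in M_{t-2}$.
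Hence
\[
\alpha=\beta+(x,y\pi_t).
\]
Apply the induction hypothesis to $\beta$. Appending $y\pi_t$ to an
independent family in $M_{t-2}$ keeps it independent, and
$1+\min\{t-2,(t-2+r)/2\}\le\min\{t,(t+r)/2\}$.
\end{proof}

\begin{proof}[Proof of the upper bound]
We may assume that $u$ and $\Brd_p(\wK)$ are finite. We claim that a class
$\alpha$ killed by $p^e$ becomes inertial over a totally ramified extension
of degree dividing $p^{eu}$. For $e=1$, adjoin $p$-th roots of the elements
$x_j$ of Lemma~\ref{l:elim}.

For $e>1$, induction gives a totally ramified $L/K$, of degree dividing
$p^{(e-1)u}$, over which $p\alpha$ is inertial. By Lemma~\ref{l:witt}(a)
there is a projection $\rho$ of $\Br(L)_p$ onto its inertial subgroup.
Since $\rho$ fixes $p\alpha_L$, the class $\alpha_L-\rho(\alpha_L)$ is
killed by $p$. The field $L$ has the same residue field and the same $u$
as $K$, so the case $e=1$ over $L$ proves the claim.

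Now let $\exp(\alpha)=p^e$. The inertial class given by the claim comes
from a class $\beta\in\Br(\wK)_p$, and $p^e\beta=0$ because inflation is
injective. By \eqref{e:ind}, $\ind(\alpha)$ divides $p^{eu}\ind(\beta)$,
which divides $p^{e(u+\Brd_p(\wK))}$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Lemma~\ref{l:div} gives $\Brd_p(K)\ge m$, so suppose that
$\varepsilon_p\in\wK$. Let $\nu,\mu\ge0$ be integers with $\nu\le m$ and
$\nu+2\mu\le\tau$, and choose independent $\pi_1,\dots,\pi_{\nu+2\mu}$.
Take $\nu$ linearly independent unramified characters, together with the
characters of the last $\mu$ elements $\pi_j$. They define an extension $L$
of degree $p^{\nu+\mu}$, and $pv(L)$ is generated by $pv(K)$ and the values
of those last $\mu$ elements. Thus $\pi_1,\dots,\pi_{\nu+\mu}$ stay
independent in $L$, and Lemma~\ref{l:div} gives $\Brd_p(K)\ge\nu+\mu$. The
supremum of these numbers is $u$.
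\end{proof}

\section{\bf The Brauer $p$-dimensions of Hahn series fields}

A valued field is \emph{maximally complete} if it has no proper immediate
extension. Hahn series fields $k((\Gamma))$ have this property. It implies
the Henselian property and passes to finite extensions (\cite{Wa},
Sect.~31). It also implies that every pseudo-Cauchy sequence has a
pseudo-limit \cite{Ka}.

We need two basic facts on division algebras. The first is due to Albert
(\cite{A}, Ch.~VII; \cite{GS}, Sect.~9.1). If $\chr K=p$, then $K^{1/p^e}$
splits every class killed by $p^e$, and a class split by
$K(\pi_1^{1/p},\dots,\pi_t^{1/p})$ has the form $\sum_i(\chi_i,\pi_i)$.

The second concerns a central division algebra $D$ over a Henselian field
$K$. The valuation extends to $D$ by $v(d)=v({\rm Nrd}\,d)/\deg D$. The
centre of the residue algebra $\widehat D$ is normal over $\wK$, and
conjugation maps $v(D)/v(K)$ onto its group of $\wK$-automorphisms
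(\cite{JW}, Proposition~1.7).

\begin{prop}\label{p:wild}
Let $(K,v)$ be maximally complete of characteristic $p$, with
$\tau=\tau(p)<\infty$. Suppose that $\wK$ is perfect and that its finite
extensions have trivial Brauer group. Then $\Brd_p(K)\le\tau$. If moreover
$\tau\ge2$ and $r_p(\wK)\le1$, then $\Brd_p(K)\le\tau-1$.
\end{prop}

\begin{proof}
Choose independent $\pi_1,\dots,\pi_\tau$, and put $y_i=\pi_i^{1/p}$ and
$M=K(y_1,\dots,y_\tau)$. Then $M$ is maximally complete and $K^{1/p}/M$ is
immediate, so $M=K^{1/p}$. Thus $[K^{1/p^e}:K]=p^{e\tau}$, which proves the
first assertion.

Assume that $\tau\ge2$ and $r_p(\wK)\le1$, so that the maximal
$p$-extension of $\wK$ is procyclic. Let $D$ be a central division
$K$-algebra of exponent $p$. By our assumptions $\widehat D$ is a field. It
is Galois over $\wK$, with group a quotient of the $p$-group $v(D)/v(K)$.
Hence
\begin{equation}\label{e:cyc}
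\widehat D/\wK\ \text{is cyclic of $p$-power degree.}
\end{equation}
It follows that a maximal subfield of $D$ satisfies all the hypotheses
imposed on $K$. It is therefore enough to show that $\deg D\ne p^\tau$.
Indeed, a class $\alpha$ of exponent $p^e$ can then be treated by induction
on $e$, by passing to a maximal subfield of the division algebra
representing $p^{e-1}\alpha$.

Suppose that $\deg D=p^\tau$. By Albert's theorem, $D$ is generated by $M$
and commuting elements $z_1,\dots,z_\tau$ with $z_i^p-z_i\in K$ and
$[z_i,y_j]=\delta_{ij}y_j$. Let $\partial_i$ be the derivation $[z_i,\cdot]$
of $M$, so that $\partial_iy^n=n_iy^n$. A nonzero $h\in M$ is a sum of
terms $h_ny^n$, with $h_n\in K$ and $n\in\{0,\dots,p-1\}^\tau$, whose
values are distinct. Call the exponent $n$ of the term of least value the
\emph{type} of $h$. It depends only on $v(h)$, and
\begin{equation}\label{e:der}
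v(\partial_ih)\ge v(h),\quad\text{with equality if and only if }n_i\ne0 .
\end{equation}
For $w\in z_i+M$ and $h\in M$, Jacobson's formula for $p$-th powers reads
\begin{equation}\label{e:jac}
(w+h)^p=w^p+h^p+\partial_i^{p-1}h .
\end{equation}

Choose $w_i\in z_i+M$ of largest possible value. Such an element exists,
since otherwise better and better approximations to $z_i$ would form a
pseudo-Cauchy sequence in $M$ with no pseudo-limit in $M$. Put
$c_i=w_i^p-w_i$. This element lies in $M$ by \eqref{e:jac}, and
$\partial_ic_i=0$ because it commutes with $w_i$. The commutator
$f=[w_i,w_j]$ also lies in $M$, and
$-\partial_jc_i=[c_i,w_j]=\partial_i^{p-1}f-f$. By \eqref{e:der},
\begin{equation}\label{e:comm}
v(\partial_jc_i)\ge v(f)\ge v(w_i)+v(w_j).
\end{equation}

We claim that all the $v(w_i)$ are nonnegative. If not, let
$\lambda=v(w_i)<0$ be the least of them. Then $v(c_i)=p\lambda$. Let $n$ be
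the type of $c_i$.

If $n=0$, the leading term of $c_i$ lies in $K=M^p$, so it is $h^p$ with
$h\in M$ and $v(h)=\lambda$. By \eqref{e:jac},
\[
(w_i-h)^p=(c_i-h^p)+w_i-\partial_i^{p-1}h .
\]
Each of the three summands has value greater than $p\lambda$. Hence
$v(w_i-h)>\lambda$, contrary to the choice of $w_i$.

If $n_j\ne0$ for some $j$, then $v(\partial_jc_i)=p\lambda$. Moreover
$v(w_j)>\lambda$, for otherwise $c_j$ would have value $p\lambda$ and type
$n$, contradicting $\partial_jc_j=0$. Now \eqref{e:comm} gives
$p\lambda>2\lambda$, which is impossible for $\lambda<0$. The claim is
proved.

Thus the $w_i$ have residues in $\widehat D$. Since
$y_j^{-1}w_iy_j=w_i+\delta_{ij}$, conjugation by $y_1,\dots,y_\tau$ induces
a group of $\wK$-automorphisms of $\widehat D$ isomorphic to
$(\Z/p)^\tau$. As $\tau\ge2$, this contradicts \eqref{e:cyc}.
\end{proof}

\begin{prop}\label{p:hahn}
Let $k$ be a field given by Lemma~\ref{l:res}, let $q=\chr k$, and let
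$a_p\in\mathbb N_\infty$, $p\in\PP$. There is an uncountable Hahn series
field $K=k((\Gamma))$ such that, for every prime $p$, $\abrd_p(K)=a_p$ and
\[
\Brd_p(K)=
\begin{cases}
\min\{a_p,[(a_p+r(p))/2]\}&\text{if }p\ne q,\ \varepsilon_p\in k,\\
\min\{a_p,r(p)\}&\text{if }p\ne q,\ \varepsilon_p\notin k,\\
a_q&\text{if }p=q,\ r(q)\ge a_q,\\
a_q-1&\text{if }p=q,\ r(q)=1,\ 2\le a_q<\infty .
\end{cases}
\]
\end{prop}

\begin{proof}
Let $\Gamma$ be the direct sum of $\Q$ and of $a_p$ copies of the
localization $\Z_{(p)}$ for each $p$. Then $\tau(p)=a_p$, and $K$ is
uncountable because $\Gamma\ne0$. Order $\Gamma$ lexicographically. When
$q>0$ and $a_q>0$, do this so that one summand $\Delta=\Z_{(q)}$ is a
convex subgroup.

Every finite extension $L$ of $K$ has $\Brd_p(L)\le a_p$, by
Theorem~\ref{t3} for $p\ne q$ and by Proposition~\ref{p:wild} for $p=q$.
The unramified extension with residue field $k'$ has
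$\Brd_p\ge\min\{a_p,r_p(k')\}$, by Lemma~\ref{l:div}. Together with
Lemma~\ref{l:res}(c), these bounds give $\abrd_p(K)=a_p$. They also give
the third line of the formula. The first two lines are Theorem~\ref{t3}.

In the fourth line, the upper bound is Proposition~\ref{p:wild}. For the
lower bound, regard $K$ as a Hahn series field over $k((\Delta))$, with
value group $\Gamma/\Delta$. For this valuation $\tau(q)=a_q-1$. A
nontrivial $\F_q$-linear combination of the monomials $t^{-j}$, with $j>0$
prime to $q$, has a negative value outside $q\Delta$. It is therefore not
of the form $x^q-x$ in $k((\Delta))$. So $r_q(k((\Delta)))=\infty$, and
Lemma~\ref{l:div} gives $\Brd_q(K)\ge a_q-1$.
\end{proof}

\section{\bf Proofs of Theorems \ref{t1} and \ref{t2}}

In characteristic $q=0$, let $\Pi$ and the sequence be as in
Theorem~\ref{t2}. In characteristic $q>0$, let the sequence be as in
Theorem~\ref{t1}(b), and let $\Pi$ be the set of prime factors of $q-1$.
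Define
\begin{equation}\label{e:r}
r(p)=
\begin{cases}
\infty&\text{if }a_p=b_p,\\
2b_p+1-a_p&\text{if }a_p>b_p,\ p\in\Pi,\\
b_p&\text{if }a_p>b_p,\ p\notin\Pi,\ p\ne q,\\
1&\text{if }a_p>b_p,\ p=q.
\end{cases}
\end{equation}
In the last case the hypotheses give $2\le a_q=b_q+1<\infty$. Substitute
\eqref{e:r} into Proposition~\ref{p:hahn}. If the field $k$ contains
$\varepsilon_p$ exactly for $p\in\Pi$, then $\Brd_p(K)=b_p$ in every case,
so $K$ realizes the sequence. Moreover $K$ and $k$ have the same roots of
unity. It remains only to choose the extension $\Omega/k_0$ in
Lemma~\ref{l:res}.

\begin{proof}[Proof of Theorem \ref{t1}]
Let $q>0$. The hypotheses of (b) give $r(p)\ge1$ for all $p$, so
$\widehat\Z$ is a quotient of $C$. Take $\Omega/k_0=\overline\F_q/\F_q$.
Then $k\cap\overline\F_q=\F_q$, and (b) follows.

Let $q=0$. We show that a suitable $k$ exists under the following
condition:
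\begin{equation}\label{e:cond}
\text{for each }p\notin\Pi\text{ there is a prime }\ell(p)\mid p-1
\text{ with }r(\ell(p))>0 .
\end{equation}
Let $\Omega=\Q(\varepsilon_p:p\in\PP)$, with Galois group
$\prod_p(\Z/p)^*$. Choose an element $\sigma$ of this group whose
$p$-component is trivial for $p\in\Pi$ and has order $\ell(p)$ for
$p\notin\Pi$. Let $k_0$ be its fixed field. The group of $\Omega/k_0$ is
the product of the groups $\Z/\ell$ over the distinct primes
$\ell=\ell(p)$, so it is a quotient of $C$. Since $k\cap\Omega=k_0$, the
field $k$ contains $\varepsilon_p$ exactly for $p\in\Pi$.

If $a_2\le2b_2$, then $r(2)>0$, and \eqref{e:cond} holds for any $\Pi$,
with $\ell(p)=2$. The choice $\Pi=\{2\}$ proves (a).
\end{proof}

When \eqref{e:cond} fails, we treat the prime $2$ and the odd primes by
two different fields, and combine them as follows.

\begin{lemm}\label{l:glue}
Let $K_1$ and $K_2$ be uncountable fields containing a countable field
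$F_0$. Then $F_0$ has an extension $F$, embeddable over $F_0$ in both $K_1$
and $K_2$, such that for every prime $p$
\[
\Brd_p(F)=\max_i\Brd_p(K_i),\qquad\abrd_p(F)=\max_i\abrd_p(K_i).
\]
\end{lemm}

\begin{proof}
By a \emph{common subfield} we mean a countable field $E$ with fixed
embeddings in $K_1$ and $K_2$. Extensions of common subfields are required
to respect the embeddings. Call a smooth $E$-variety $X$
\emph{homogeneous} if the unit group $U$ of some finite-dimensional
$E$-algebra acts on $X$, transitively on geometric points. Such an $X$ is
geometrically integral. We use one observation twice.

\smallskip
$(*)$ \emph{Let $X$ be homogeneous and $x_i\in X(K_i)$, $i=1,2$. Then $E$
extends to a common subfield $E'$ with a point $x\in X(E')$ whose image in
$X(K_i)$ lies in $U(K_i)x_i$, for $i=1,2$.}
\smallskip

Indeed, $x_i$ is rational over a countable field $E_i$ with
$E\subseteq E_i\subset K_i$. As $K_i$ is uncountable and $U$ is open in an
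affine space, there is $g_i\in U(K_i)$ whose coordinates are algebraically
independent over $E_i$. The orbit map of $x_i$ is surjective, so $g_ix_i$
lies over the generic point of $X$. It thus defines an $E$-embedding of the
function field $E(X)$ in $K_i$. Take $E'=E(X)$, and let $x$ be the generic
point.

\emph{Lifting algebras.} Let $B$ be a central simple algebra of degree $n$
over a separable extension of $K_1$ of degree $f$, and put $N=fn^2$. In the
space of multiplication tables on $E^N$, let $X$ be the ${\rm GL}_N$-orbit
of a table of the product algebra $M_n(E)^f$. Tables of $B$ and of
$M_n(K_2)^f$ give points of $X$ over $K_1$ and $K_2$. By $(*)$ there is an
algebra $A$ over a larger common subfield with $A\otimes K_1\cong B$ and
$A\otimes K_2\cong M_n(K_2)^f$. The roles of $K_1$ and $K_2$ can be
exchanged. Each of the numbers $\Brd_p(K_i)$ and $\abrd_p(K_i)$ is a
supremum to which countably many algebras $B$ suffice. Starting from
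$F_0$, lift all of these in turn, and let $F_1$ be the union of the
resulting common subfields.

\emph{Controlling indices.} Let $A$ be a central simple algebra over a
finite separable extension $L$ of a common subfield $E$, and let
$d\mid\deg A$. Let $X$ be the Weil restriction to $E$ of the variety of
right ideals of $A$ of reduced dimension $d$. Over $\overline E$ it is a
product of Grassmannians, so it is homogeneous under the unit group of
$A$. It has a point over an extension $E'$ if and only if all simple
factors of $A\otimes_EE'$ have index dividing $d$ (\cite{KMRT},
Proposition~1.17).

There are only countably many such varieties over a countable field. By
repeated use of $(*)$, we obtain common subfields
$F_1\subseteq F_2\subseteq\cdots$ such that each of these varieties over
$F_j$ that has points over both $K_1$ and $K_2$ has a point over
$F_{j+1}$. Put $F=\bigcup_jF_j$.

Let $A$ be central simple over a finite separable extension $L/F$. Let
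$A_w$ run over the simple factors of $A\otimes_FK_1$ and $A\otimes_FK_2$,
and let $L_w$ be their centres. Each $\ind(A_w)$ divides $\ind(A)$. Since
$L$ and $A$ descend to some $F_j$, the construction gives the first of the
equalities
\begin{equation}\label{e:lg}
\ind(A)={\rm lcm}_w\ind(A_w),\qquad\exp(A)={\rm lcm}_w\exp(A_w).
\end{equation}
The second follows by applying the first to the tensor powers of $A$.

By \eqref{e:lg}, $\Brd_p(L)\le\max_w\Brd_p(L_w)$. This proves that the two
invariants of $F$ are at most the stated maxima. Conversely, take one of
the chosen algebras $B$, and extend its lift to $F$. The result is simple,
with separable centre of degree $f$ over $F$, because this is so over $K_1$
or $K_2$. By \eqref{e:lg} it has the same index and exponent as $B$. This
proves the opposite inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Apply the characteristic $0$ construction twice. Let $K_1$ realize
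$(a_2,b_2)$ at $2$ and $(0,0)$ at all odd primes, with $\PP$ in place of
$\Pi$; here \eqref{e:cond} is vacuous. Let $K_2$ realize $(0,0)$ at $2$ and
$(a_p,b_p)$ at all odd primes, with the given $\Pi$; here \eqref{e:cond}
holds because $r(2)=\infty$. Both fields contain
$F_0=\Q(\varepsilon_p:p\in\Pi)$. The field $F$ of Lemma~\ref{l:glue}
realizes the whole sequence. It contains $F_0$ and embeds in $K_2$, so it
contains $\varepsilon_p$ exactly for $p\in\Pi$.
\end{proof}

\begin{rema}\label{r:gap}
Suppose that the sequence is realized by a Henselian field $K$ such that
$\chr\wK=0$ and $\G_{\wK}$ is projective. Let $\Pi$ be the set of $p$ with
$\varepsilon_p\in K$. Theorem~\ref{t3}, applied to $K$ and its finite
extensions, gives $b_p=u_p$ and $a_p\le\tau(p)$. Hence $a_p\le2b_p+1$ on
$\Pi$. If \eqref{e:r} gives $r(\ell)=0$, then either $b_\ell=0<a_\ell$, or
$\ell\in\Pi$ and $a_\ell=2b_\ell+1<\infty$. In both cases
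$m_\ell=0<\tau(\ell)$, so $r_\ell(\wK)=0$. Since $\wK(\varepsilon_p)/\wK$ is
cyclic of degree dividing $p-1$, condition \eqref{e:cond} must hold. Thus
such fields realize exactly the sequences that satisfy the hypothesis of
Theorem~\ref{t2} and \eqref{e:cond} for some $\Pi$.

Now take $(a_2,b_2)=(a_7,b_7)=(1,0)$, $(a_{29},b_{29})=(2,0)$, and $(0,0)$
at all other primes. This sequence satisfies the hypotheses of \cite{Ch1},
Theorem~2.2, with $\Pi_1=\{2\}$ and $\Pi_0$ the set of Fermat primes. But
every admissible $\Pi$ omits $29$ and gives $r(2)=r(7)=0$, so
\eqref{e:cond} fails at $p=29$. No Henselian field of the kind constructed
in \cite{Ch1}, Sect.~6, realizes this sequence. The statement of that
theorem nevertheless holds, by Theorem~\ref{t2}.
\end{rema}

\end{document}
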